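\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\Catperf}{\mathrm{Cat}^{\mathrm{perf}}}
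\newcommand{\Dqc}{D_{qc}}
\newcommand{\Kt}{K^{top}}
\newcommand{\An}{\mathrm{An}}
\newcommand{\Bet}{\mathbf{Betti}}
\newcommand{\wa}{\widetilde{\alpha}}
\newcommand{\git}{/\!\!/}

\begin{document}
\title{Brauer classes on quotient stacks and twisted equivariant $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the topological $K$-theory of $\alpha$-twisted perfect complexes on a complex quotient stack $[Y/G]$. Here $G$ is any linear algebraic group, $Y$ may be singular and need not be quasi-projective, and $\alpha\in H^2([Y/G],\Gm)$ need not be torsion. Whenever the twisted derived category is compactly generated, the answer is the twisted equivariant $K$-theory of $Y(\C)$. When $Y$ has a good quotient, we also identify the relative topological $K$-theory as a constructible sheaf. This extends the theorem of Moulinos on derived Azumaya algebras and settles the equivariant comparison problem of Brown and Moulinos. We apply the methods to the lattice property for singular stacks and to smooth proper families of categories.
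\end{abstract}
\maketitle

\section{Introduction}

Blanc \cite{Bl} attaches a $KU$-module $\Kt(T)$ to every $\C$-linear stable $\infty$-category $T$. It plays the part of a Betti realization in noncommutative geometry, and for $T=\Perf(X)$ it is the complex $K$-theory of $X(\C)$. Since the definition passes through algebraic $K$-theory, it is hard to evaluate, and its uses in Hodge theory and mirror symmetry rest on a short list of comparison theorems. The categories of moduli theory are often twisted, equivariant and singular at once. We prove a comparison theorem that allows all three.

Throughout, schemes are separated and of finite type over $\C$, and $X^{an}=X(\C)$.

\subsection{Topological $K$-theory over a base}
Moulinos \cite{Mo} refines Blanc's invariant to a functor $\Kt_X$ from $\Perf(X)$-linear categories to sheaves of $KU$-modules on $X^{an}$. His main theorem says that, for a derived Brauer class $\alpha$, the sheaf $\Kt_X(\Perf(X,\alpha))$ is the local system defined by a twist $\wa$ of $KU$. He deduces
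\begin{equation}\label{abs}
\Kt(\Perf(X,\alpha))\simeq KU^{\wa}(X^{an})
\end{equation}
when $\alpha$ comes from an ordinary Azumaya algebra. The restriction arises because $\Kt(T)$ is not known to be the spectrum of global sections of $\Kt_X(T)$; see \cite[\S7.4]{Mo}. P\u{a}durariu and Toda \cite{PT} have since proved that it is for semiorthogonal summands of several geometric categories.

\subsection{Quotient stacks}
Let a linear algebraic group $G$, with maximal compact subgroup $M$, act on a scheme $Y$. For $Y$ smooth and $G$-quasi-projective, Halpern-Leistner and Pomerleano \cite{HLP} identify $\Kt(\Perf([Y/G]))$ with $KU_M(Y^{an})$. Brown and Moulinos \cite{BM} ask for a common generalization of this and \eqref{abs}. For smooth $G$-quasi-projective $Y$ and an ordinary Azumaya algebra, they obtain it conditionally on a projective bundle formula. Groechenig and Shen \cite{GS} prove a relative twisted comparison for finite abelian groups acting on smooth varieties. For singular stacks whose stabilizers have toral identity component, Khan \cite{Kh} identifies $\Kt\otimes\C$ with periodic cyclic homology.

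\subsection{Statement of Results}
A class $\alpha\in H^2([Y/G],\Gm)$ has a topological realization $\wa\in H^3_M(Y^{an},\Z)$. We write $KU_M^{\wa}$ for twisted equivariant $K$-theory, without support conditions, and $R^\alpha$ for Grothendieck groups of twisted representations.

\begin{thm}\label{main}
Let $G$ be a linear algebraic group acting on a scheme $Y$, and let $\alpha\in H^2([Y/G],\Gm)$.
\begin{enumerate}
\item[(a)] If $G$ is reductive and $q:Y\to X$ is a good quotient, then $\Kt_X(\Perf([Y/G],\alpha))$ is equivalent to the sheaf $U\mapsto KU_M^{\wa}(q^{-1}U)$. It is constructible, with stalk $R^\alpha(G_y)\otimes KU$ at $x$, where $y$ lies in the closed orbit over $x$.
\item[(b)] For any $G$, if $\Dqc([Y/G],\alpha)$ is compactly generated, then
\[
\Kt(\Perf([Y/G],\alpha))\simeq KU_M^{\wa}(Y^{an}).
\]
\end{enumerate}
\end{thm}

The hypothesis of (b) holds for every $\alpha$ in the situation of (a), and for every $\alpha$ if $G^0$ is a torus. It holds for every $G$ if $Y$ is $G$-quasi-projective and $\alpha$ comes from an ordinary or derived Azumaya algebra. Thus Theorem \ref{main} covers the settings of the comparison theorems of \cite{HLP,BM,GS} quoted above, with no smoothness assumption. We do not know whether the hypothesis always holds.

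The proof does not use those theorems. It rests on three general results. The first answers the question about global sections.

\begin{thm}\label{introA}
Let $f:Y\to X$ be any morphism and $T\in\Catperf(Y)$. If $\Kt_Y(T)$ is constructible, then $\Kt_X(f_*T)\simeq f_*\Kt_Y(T)$. The conclusion can fail without constructibility.
\end{thm}

\begin{cor}\label{allclasses}
The equivalence \eqref{abs} holds for every derived Brauer class $\alpha\in H^2(X,\Gm)\times H^1(X,\Z)$.
\end{cor}

The second result (Theorem \ref{bc}) replaces Azumaya algebras by arbitrary finite ones: for a coherent $\cO_X$-algebra $A$, the sheaf $\Kt_X(\Perf(X,A))$ is constructible and commutes with every base change. The third (Theorem \ref{affine}) says that $\A^1$-invariant localizing invariants are invariant under affine bundles on quotient stacks, whatever the stabilizers.

We give two applications. The categories in Theorem \ref{main}(b) have the lattice property (Theorem \ref{lattice}). And $\Kt_X(T)$ is a local system for every smooth and proper $T$ that occurs as a semiorthogonal component of a proper, possibly singular, family of schemes with a coherent algebra (Theorem \ref{ehr}).

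Section 2 fixes notation. Sections 3, 4 and 5 prove the three general results. Section 6 reviews twisted equivariant $K$-theory and constructs the comparison maps. We restate and prove the main theorem in Section 7, and give the applications in Section 8.

\section{Preliminaries}

\subsection{Relative topological $K$-theory}
We follow \cite[\S7]{Mo}. Let $\Catperf(X)$ be the $\infty$-category of small idempotent complete $\Perf(X)$-linear stable $\infty$-categories. Write $f^*$ and $f_*$ for extension and restriction of scalars, and $T_x$ for the fibre of $T$ at a closed point. Tensor products are derived.

Ayoub's realization $\An_X^*$ takes presheaves of spectra on smooth $X$-schemes to sheaves of spectra on $X^{an}$. It is symmetric monoidal, commutes with pullback, and inverts \'etale-local equivalences and $\A^1$-equivalences. Its right adjoint is given by $(\An_{X*}F)(W)=\Gamma(W^{an},F|_{W^{an}})$. With $\underline K_X(T)(W)=K(T\otimes_{\Perf(X)}\Perf(W))$, one sets
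\[
\Kt_X(T)=\An_X^*\underline K_X(T)\otimes_{ku}KU .
\]
This functor is localizing and lax symmetric monoidal. It preserves filtered colimits and commutes with \'etale pullback, and $\Kt_X(\Perf(X))$ is the constant sheaf $KU$. It depends only on the homotopy $K$-theory presheaf of $T$, so it is unchanged by $T\mapsto T\otimes\Perf(\A^1)$. Over a point it is Blanc's functor.

The homotopy $K$-theory presheaf is represented by a motivic spectrum $KGL_X(T)\in\mathrm{SH}(X)$, and
\begin{equation}\label{mot}
\Kt_X(T)\simeq\Bet_X KGL_X(T),\qquad f_*KGL_Y(T)\simeq KGL_X(f_*T).
\end{equation}
The first equivalence is \cite[\S7.3]{Mo}. The second holds because $f_*$ is computed levelwise, by evaluation on $W\times_XY$.

\begin{lem}\label{conn}
In the definition of $\Kt_X(T)$ one may replace $\underline K_X(T)$ by its sectionwise connective cover $\underline k_X(T)$.
\end{lem}
\begin{proof}
The cofibre is a filtered colimit of finite extensions of shifts of the presheaves $\pi_{-n}\underline K_X(T)$. Each of these is a module over the presheaf of rings $K_0$, whose sheafification is $\Z$. Its realization is therefore a module over the $ku$-algebra $\Z$, in which the Bott element is zero.
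\end{proof}

\begin{lem}\label{nil}
Let $X=\Spec R$. A map of connective $R$-algebras that is surjective on $\pi_0$ with nilpotent kernel induces an equivalence on $\Kt_X(\Perf(-))$.
\end{lem}
\begin{proof}
The hypothesis persists after tensoring with a smooth $R$-algebra, and homotopy $K$-theory inverts such maps \cite[\S3]{LT}. Over a point, compare \cite{Ko}.
\end{proof}

\subsection{Twisted sheaves on quotient stacks}\label{tw}
Choose a $\Gm$-gerbe $\cG\to[Y/G]$ with class $\alpha$. Its derived category splits according to the weights of $\Gm$ \cite{BS}. The parts of weight one in $\Dqc(\cG)$ and $\Perf(\cG)$ are $\Dqc([Y/G],\alpha)$ and $\Perf([Y/G],\alpha)$. For a $G$-scheme $Z$ over $Y$ we abbreviate
\[
T_Z=\Perf([Z/G],\alpha).
\]
All our stacks have affine diagonal, and on them perfect and compact objects coincide \cite{DG}. If the closed points of such a stack have reductive stabilizers, then its derived category is compactly generated, and so is each subcategory of objects with support in a closed subset \cite[Theorem 5.1]{AHR}. Applied to $\cG$, this verifies the hypothesis of Theorem \ref{main}(b) when there is a good quotient or $G^0$ is a torus. If $Y$ is $G$-quasi-projective, an Azumaya algebra, ordinary or derived, with class $\alpha$ provides a twisted perfect complex with full support. Its tensor products with equivariant vector bundles are then compact generators.

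Compact generation is inherited along affine morphisms and flag bundles. For base changes of these two kinds, the twisted perfect complexes on a flat pullback are given by the corresponding tensor product of categories. In the first case both sides are the compact modules over the same algebra, and in the second both have the usual semiorthogonal decomposition. We use this without comment.

\section{Direct images}

An abelian sheaf on $X^{an}$ is \emph{constructible} if it is locally constant along a finite stratification of $X$ by locally closed subschemes. It is \emph{finite} if in addition its stalks are finitely generated. A sheaf of spectra is constructible if its homotopy sheaves are. We use the standard fact that a filtered increasing family of constructible subsheaves of a finite sheaf stabilizes.

\begin{lem}\label{noeth}
Let $f:Y\to X$ be a morphism of affine schemes. Let $(F_i)$ be a filtered system of finite sheaves on $Y^{an}$ whose colimit $F$ is constructible. Then $\colim R^pf_*F_i\to R^pf_*F$ is an isomorphism for all $p$.
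\end{lem}
\begin{proof}
Stratify $Y$ by smooth connected subvarieties $u:S\to Y$ on which $F$ is locally constant. Every sheaf has a finite functorial filtration with quotients $u_!u^*(-)$. So we may assume that $F_i=u_!H_i$, where $H=\colim H_i$ is locally constant on $S^{an}$.

The kernels of the maps $H_i\to H_j$ stabilize as $j$ grows. Hence $(H_i)$ is isomorphic, as an ind-object, to the system of its images in $H$, and we may assume $H_i\subset H$. Let $S_i\subset S$ be a dense Zariski open subset on which $H_i$ is locally constant. Since $\pi_1(S_i^{an})\to\pi_1(S^{an})$ is onto, $H_i|_{S_i}$ extends to a finite local subsystem $L_i\subset H$. The map $H_i\to H/L_i$ vanishes on a dense set and has locally constant target, so $H_i\subset L_i$. Conversely the subsheaves $L_i\cap H_j$ of $L_i$ stabilize, so $L_i\subset H_j$ for large $j$. We may therefore replace $(H_i)$ by $(L_i)$.

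Let $B\subset X^{an}$ be a semialgebraic open set. Triangulate $f^{-1}B$ by finitely many open simplices, compatibly with $S$. The cohomology of a sheaf that is constant on each simplex is a homotopy limit over the finite poset of simplices. It therefore commutes with filtered colimits of such sheaves. The sets $B$ form a basis, and sheafifying gives the lemma.
\end{proof}

\begin{thm}\label{push}
Let $f:Y\to X$ be a morphism and let $\mathcal E\in\mathrm{SH}(Y)$ have constructible Betti realization. Then the exchange map $\Bet_Xf_*\mathcal E\to f_*\Bet_Y\mathcal E$ is an equivalence. In particular, if $\Kt_Y(T)$ is constructible, then
\[
\eta:\Kt_X(f_*T)\longrightarrow f_*\Kt_Y(T)
\]
is an equivalence.
\end{thm}
\begin{proof}
The assertion is local on $X$, and both sides satisfy Mayer--Vietoris for Zariski covers of $Y$. So let $X$ and $Y$ be affine. Write $\mathcal E$ as a filtered colimit of compact objects $\mathcal E_i$, and put $F_i=\Bet_Y\mathcal E_i$. Ayoub proves that the exchange map is an equivalence on compact objects \cite[\S3]{Ay}. The functor $\Bet_X$ and the motivic $f_*$ preserve filtered colimits. Thus the map in question is $\colim f_*F_i\to f_*\colim F_i$.

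The compact generators of $\mathrm{SH}(Y)$ realize to sheaves $p_!\mathbb S'$, where $p$ is smooth and $\mathbb S'$ is a locally constant sheaf of spheres. The homotopy sheaves of these are finite, and hence so are all $\pi_nF_i$. For any sheaf of spectra $F$ on $Y^{an}$, the spectral sequence
\[
R^pf_*\pi_nF\Longrightarrow\pi_{n-p}f_*F
\]
is concentrated in $0\le p\le2\dim Y$ and converges strongly. Lemma \ref{noeth} now gives the first statement, and \eqref{mot} gives the second.
\end{proof}

\begin{rem}
Take $Y=\A^1$, $X$ a point, and $T=\bigoplus_{n\ge1}\Perf(\{n\})$. Then $\Kt_Y(T)$ is a locally finite sum of skyscraper sheaves, and $\eta$ is the map $\bigoplus_nKU\to\prod_nKU$. This completes the proof of Theorem \ref{introA}.
\end{rem}

\begin{proof}[Proof of Corollary \ref{allclasses}]
By \cite[Theorem 1.1]{Mo}, $\Kt_X(\Perf(X,\alpha))$ is the local system defined by $\wa$. Apply Theorem \ref{push} to $X\to\Spec\C$.
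\end{proof}

\section{Base change for locally finite categories}

\begin{defn}
A category over $\Spec R$ is \emph{elementary} if it is generated by a set of objects between which all mapping spectra are connective, with $\pi_0$ finite over $R$. We call $T\in\Catperf(X)$ \emph{locally finite} if it is elementary on an affine \'etale cover. It has \emph{finite rank} if the generating sets can be taken finite.
\end{defn}

Derived Azumaya algebras give locally finite categories of finite rank, since they are \'etale locally trivial. So does any connective $\cO_X$-algebra with coherent $\pi_0$. An elementary category is a filtered colimit of categories $\Perf(A)$ with $A$ connective and $\pi_0A$ finite over $R$.

\begin{thm}\label{bc}
Let $T\in\Catperf(X)$ be locally finite.
\begin{enumerate}
\item[(a)] For every $f:X'\to X$, the map $f^*\Kt_X(T)\to\Kt_{X'}(f^*T)$ is an equivalence.
\item[(b)] The stalk of $\Kt_X(T)$ at $x$ is $\Kt(T_x)\simeq K_0(T_x)\otimes KU$.
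\item[(c)] If $T$ has finite rank, then $\Kt_X(T)$ is constructible, and its spectrum of global sections is $\Kt(T)$.
\end{enumerate}
\end{thm}

For $T=\Perf(X)$, part (a) is a consequence of Cisinski's base change theorem \cite{Ci}. We adapt the proof by left Kan extension, which goes back to Bhatt and Lurie. The tool is Mathew's criterion \cite[Proposition A.0.1]{EHKSY}: \emph{a functor from derived commutative $R$-algebras to spaces is left Kan extended from smooth $R$-algebras if it preserves filtered colimits, sends henselian surjections to surjections on $\pi_0$, and preserves the pullback of two henselian surjections.}

\begin{proof}
(a) The assertion is \'etale local and compatible with filtered colimits. So let $X=\Spec R$, let $X'$ be affine, and let $T=\Perf(A)$ with $A$ as above. Let $P(S)$ be the space of finitely generated projective modules over $A\otimes_RS$. We check Mathew's conditions for $P$.

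The first condition is clear. The third is Milnor patching for connective rings \cite[\S16.2]{SAG}, because $A\otimes_R-$ preserves pullbacks. For the second, let $I\subset\pi_0S$ be a henselian ideal. Isomorphism classes of projective modules depend only on $\pi_0$. So it suffices to lift idempotents along $\Lambda\to\Lambda/I\Lambda$, where $\Lambda$ is a matrix algebra over $\pi_0(A\otimes_RS)$. This algebra is finite over $\pi_0S$. Lift a given idempotent to an element $a\in\Lambda$, and let $B\subset\Lambda$ be the $\pi_0S$-subalgebra it generates. Then $B$ is commutative and finite over $\pi_0S$. The ideal $J=B\cap I\Lambda$ contains $IB$, and it lies in $\sqrt{IB}$ by Cayley--Hamilton. Hence $(B,J)$ is a henselian pair, and the idempotent $a\in B/J$ lifts.

Thus $P$ is left Kan extended from smooth $R$-algebras. The colimits involved are sifted, so the same holds for the group completion of $P$, which is $S\mapsto\tau_{\ge0}K(A\otimes_RS)$ \cite[\S9]{BGT}. For $\Spec S$ smooth over $X'$, this left Kan extension is exactly the value of the pulled back presheaf. So $f^*\underline k_X(T)\to\underline k_{X'}(f^*T)$ is an equivalence on affine schemes. Apply $\An^*$ and Lemma \ref{conn}.

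(b) By (a) the stalk is $\Kt(T_x)$. If $\pi_0A$ is finite dimensional, then by Lemma \ref{nil} we may replace $A$ by the semisimple quotient of $\pi_0A$. This does not change $K_0$. For a product of matrix algebras, $K_0\to\pi_0\Kt$ is bijective and $\pi_1\Kt=0$. Now pass to filtered colimits.

(c) By noetherian induction it suffices to find, for each integral closed $S\subset X$, a nonempty \'etale $V\to S$ on which $\Kt_X(T)$ becomes constant. Choose $V$ affine and integral with $T_V=\Perf(A)$. After a finite extension of its function field and further shrinking, $\pi_0A$ surjects with nilpotent kernel onto a product of matrix algebras over $\cO_V$. Then (a) and Lemma \ref{nil} show that the sheaf is constant on $V^{an}$. The last claim is Theorem \ref{push}.
\end{proof}

\section{Localizing invariants and affine bundles}

An \emph{affine bundle} is a torsor under a vector bundle. On a stack it need not split Nisnevich locally, so invariance under affine bundles is not a formal consequence of $\A^1$-invariance and descent. For homotopy $K$-theory, vector bundles are treated in \cite{KrR}, and Hoyois \cite{Ho} builds invariance under affine bundles into the definition. Truncating invariants of stacks with nice stabilizers are treated in \cite[\S6]{EKS}. The following theorem needs neither restriction.

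\begin{thm}\label{affine}
Let $\cX$ be the quotient of a $G$-quasi-projective scheme by a linear algebraic group $G$, and let $V\to\cX$ be an affine bundle. Let $E$ be a localizing invariant of $\Perf(\cX)$-linear categories, with values in spectra, that inverts all the functors $T\to T\otimes\Perf(\A^1)$. Then for every $T$ the map
\[
E(T)\longrightarrow E(T\otimes_{\Perf(\cX)}\Perf(V))
\]
is an equivalence.
\end{thm}
\begin{proof}
Replacing $E$ by $E(T\otimes_{\Perf(\cX)}-)$, we may assume $T=\Perf(\cX)$. Write $E(V)$ for $E(\Perf(V))$. Two linear functors joined by a family over $\A^1$ induce homotopic maps on $E$. By scaling, the theorem therefore holds for vector bundles. The main point is the following claim, for all $E$ as in the statement:
\begin{equation}\label{detect}
E(V)=0\quad\Longrightarrow\quad E(\cX)=0 .
\end{equation}

Suppose first that $V$ is a torsor under a line bundle. Then $V$ is the complement of a section $D$ in a $\mathbb P^1$-bundle $\pi:P\to\cX$. Twisting $\cO_P(-1)$ by a line bundle from $\cX$, we get a line bundle $\cL$ that is trivial on $D$ and satisfies $\pi_*\cL=0$.

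Let $\widehat P$ be the formal completion of $P$ along $D$, and let $\mathcal I$ be the ideal of $D$. The trivialization on $D$ reduces the structure group of $\cL|_{\widehat P}$ to $1+\mathcal I$. The homomorphism $u\mapsto\exp(s\log u)$ is polynomial in $s$ modulo each power of $\mathcal I$. It therefore yields a line bundle $\cL^s$ on $\widehat P\times\A^1$ with $\cL^0=\cO$ and $\cL^1=\cL$. Complexes supported on a closed substack are the same as quasi-coherent complexes on its formal completion; this is \cite[\S7.1]{GR} together with smooth descent. So tensoring with $\cL^s$ is a $\Perf(P)$-linear autoequivalence of
\[
\Perf_{D\times\A^1}(P\times\A^1)=\Perf_D(P)\otimes\Perf(\A^1).
\]
It follows that $\cL\otimes-$ acts as the identity on $E(\Perf_D(P))$.

If $E(V)=0$, localization gives $E(\Perf_D(P))\simeq E(P)$. So $\cL\otimes-$ acts as the identity on $E(P)$. On $E(\cX)$ we then have
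\[
\mathrm{id}\simeq\pi_*\pi^*\simeq\pi_*(\cL\otimes\pi^*(-))\simeq0 ,
\]
which proves \eqref{detect} in rank one.

In general, let $\cX'\to\cX$ be the flag bundle of the vector bundle that acts on $V$, and put $V'=V\times_\cX\cX'$. If $E(V)=0$, then $E(V')=0$ by the projective bundle formula. The map $V'\to\cX'$ is a tower of torsors under line bundles, so $E(\cX')=0$ by the case of rank one. Since $E(\cX)$ is a retract of $E(\cX')$, we obtain \eqref{detect}.

Finally, let $C(T)$ be the cofibre of the map in the theorem. It is again an $\A^1$-invariant localizing invariant. The affine bundle $V\times_\cX V\to V$ has a section, so it is a vector bundle and $C(V)=0$. Applying \eqref{detect} to $C$ gives $C(\cX)=0$.
\end{proof}

\begin{cor}\label{levi}
Let $L$ be a Levi subgroup of $G$, and let $E$ be an $\A^1$-invariant localizing invariant of $\C$-linear categories. For every $\Perf(BG)$-linear category $T$ we have $E(T)\simeq E(T\otimes_{\Perf(BG)}\Perf(BL))$.
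\end{cor}
\begin{proof}
Let $(N_i)$ be the lower central series of the unipotent radical. The group $N_iL$ acts by affine transformations on $N_iL/N_{i+1}L=N_i/N_{i+1}$. Hence $BL\to BG$ is a tower of affine bundles.
\end{proof}

\section{Twisted equivariant $K$-theory and the comparison maps}

In this section $G$ is reductive.

\subsection{Twisted equivariant $K$-theory}
The gerbe $\cG$ induces a topological gerbe on $[Y^{an}/M]$, with class $\wa$. Twisted equivariant bundles are its vector bundles of weight one. For an $M$-space $Z$ over $Y^{an}$, write $\cK(Z)=KU_M^{\wa}(Z)$. We need only the following standard properties \cite{AS,FHT}.
\begin{enumerate}
\item[(T1)] $\cK$ is a presheaf of $KU$-modules. It inverts equivariant homotopy equivalences and satisfies descent for invariant open covers.
\item[(T2)] It receives a natural map from the direct sum $K$-theory of twisted equivariant bundles, compatible with the action of untwisted bundles.
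\item[(T3)] This map identifies $\pi_0\cK(M/H)$ with $R^{\wa}(H)$, and $\pi_1\cK(M/H)=0$.
\item[(T4)] The projective bundle formula holds for untwisted equivariant vector bundles on $Z$.
\end{enumerate}
Over an orbit, (T4) is the weight one part of Segal's theorem \cite{Se} for the central extension defined by $\wa$. The general case follows by (T1).

\subsection{Charts}
Let $q:Y\to X$ be a good quotient. Then $X$ is a good moduli space for $\cG$. Fix a closed point $x$, a point $y$ of the closed orbit over it, and let $H$ be the automorphism group of the corresponding point of $\cG$. It is a central extension of $G_y$ by $\Gm$, and it is reductive. By \cite[Theorem 4.12]{AHR}, $x$ has an \'etale neighbourhood $\Spec B^H$ over which $\cG$ is $[\Spec B/H]$, with an $H$-fixed point over $x$. We call this a \emph{chart} centred at $x$.

\begin{prop}\label{chart}
The category $T_Y\in\Catperf(X)$ is locally finite. Taking the fibre at $y$ gives $K_0((T_Y)_x)\cong R^\alpha(G_y)$, and this group is generated by twisted vector bundles on a chart centred at $x$. The sheaf $\Kt_X(T_Y)$ is constructible.
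\end{prop}
\begin{proof}
It suffices to prove the corresponding statements for $T=\Perf(\cG)$ and $R(H)$, and to take the summand of weight one. On a chart, $T$ is generated by the bundles $W\otimes B$, where $W$ runs over the representations of $H$. They have no higher Ext groups, and $(\End W\otimes B)^H$ is finite over $B^H$. So $T$ is locally finite.

Let $\mathfrak m\subset B^H$ be the ideal of $x$. Evaluation at the fixed point is a surjection of finite dimensional algebras
\[
(\End W\otimes B/\mathfrak mB)^H\longrightarrow\End_HW .
\]
The characteristic polynomial of an element on the left has coefficients in $(B/\mathfrak mB)^H=\C$. Elements of the kernel are thus nilpotent, and the map is bijective on $K_0$. Taking the colimit over $W$ gives $K_0(T_x)\cong R(H)$.

Let $S\subset X$ be integral and closed, and choose a chart that meets it. Stratify $\Spec B^H$ by the isotropy type of the closed orbit \cite{Lu}. Over the stratum of type $H'$, the points of $(\Spec B)^{H'}$ have closed orbit and stabilizer exactly $H'$, and they surject onto the stratum. So for some $H'$ there are a nonempty \'etale $V\to S$ and a map $V\times BH'\to\cG$ over $X$ that picks out, in each closed fibre, the residual gerbe of the closed point. Pullback gives a functor
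\[
T_V\longrightarrow\Perf(V\times BH')=\bigoplus_{\mathrm{Irr}(H')}\Perf(V).
\]
By the previous paragraph and Theorem \ref{bc}(b), it induces an equivalence on all stalks of $\Kt_V$. By Theorem \ref{bc}(a), $\Kt_X(T)$ is constant on $V^{an}$. Noetherian induction finishes the proof.
\end{proof}

\subsection{The comparison maps}
We follow the constructions of \cite{HLP} and \cite{GS}, adding a sheafification, since twisted vector bundles may exist only locally. Now let $Y$ be arbitrary. On the category of affine $G$-schemes $Z$ over $Y$, consider the presheaves
\[
k(Z)=\tau_{\ge0}K(T_Z)\longleftarrow v(Z)\longrightarrow\cK(Z^{an}),
\]
where $v$ is the direct sum $K$-theory of twisted vector bundles. Take as covers of $Z$ the pullbacks of \'etale covers of $Z\git G$. These have analytic local sections, so $\cK$ is a sheaf by (T1). If $Z$ maps to a chart, then $T_Z$ is generated by twisted vector bundles without higher Ext groups, and $v(Z)\simeq k(Z)$. Thus $v$ and $k$ have the same sheafification. We obtain a natural map $r:k\to\cK$, compatible with the action of untwisted bundles.

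For $W$ smooth and affine, (T1) gives $\cK(Z^{an}\times W^{an})\simeq\cK(Z^{an})^{W^{an}}$. Evaluating $r$ on the schemes $Z\times W$ therefore gives a map $\underline k_\C(T_Z)\to\An_*\cK(Z^{an})$. Its adjoint is linear over $\An^*\underline k_\C(\Perf(\C))=ku\to KU$. By Lemma \ref{conn} it extends to a map
\[
\rho_Z:\Kt(T_Z)\longrightarrow\cK(Z^{an}),
\]
which is natural in $Z$.

Suppose next that $q:Y\to X$ is a good quotient, and let $q_*\cK$ be the sheaf $U\mapsto\cK(q^{-1}U)$. A smooth map $W\to X$ is analytically locally a projection with fibre a ball. Hence $(\An_{X*}q_*\cK)(W)\simeq\cK((Y\times_XW)^{an})$ by (T1). Evaluating $r$ on $Y\times_XW$, for $W$ affine, gives in the same way
\[
\rho_{Y/X}:\Kt_X(T_Y)\longrightarrow q_*\cK .
\]
When $Y$ is affine we have $Y\times W=Y\times_X(X\times W)$. So the map of presheaves defining $\rho_Y$ is the direct image of the one defining $\rho_{Y/X}$. Passing to adjoints,
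\begin{equation}\label{factor}
\rho_Y=\Gamma(\rho_{Y/X})\circ\eta ,
\end{equation}
where $\eta$ is the exchange map of Theorem \ref{push}.

\section{Topological $K$-theory of twisted quotient stacks}

We restate and prove the two parts of Theorem \ref{main}.

\subsection{Good quotients}

\begin{thm}\label{maina}
If $G$ is reductive and $q:Y\to X$ is a good quotient, then $\rho_{Y/X}$ is an equivalence of constructible sheaves, with stalks $R^\alpha(G_y)\otimes KU$. If $Y$ is affine, then $\rho_Y$ is an equivalence.
\end{thm}
\begin{proof}
We compute stalks, so we may assume $X$ and $Y$ affine. Embed $Y$ in a representation with an $M$-invariant hermitian norm. Let $N\subset Y^{an}$ be the Kempf--Ness set, consisting of the vectors of minimal length in their orbits. It is a real algebraic $M$-set, and $N/M\to X^{an}$ is a homeomorphism. Each $y\in N$ has a closed $G$-orbit, and $G_y$ is the complexification of $M_y$. Moreover there is an $M$-equivariant deformation retraction of $Y^{an}$ onto $N$ that preserves the fibres of $q$ \cite{Ne,Sch}.

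Let $y\in N$ lie over $x$. Since $N$ has an equivariant semialgebraic cell structure \cite{PS}, the orbit $My$ has a basis of invariant neighbourhoods in $N$ that deformation retract onto it equivariantly. By (T1) and (T3),
\[
(q_*\cK)_x\simeq\cK(My)\simeq R^{\wa}(M_y)\otimes KU .
\]
By Theorem \ref{bc} and Proposition \ref{chart}, the stalk of $\Kt_X(T_Y)$ is $R^\alpha(G_y)\otimes KU$. Its $\pi_0$ is generated by twisted vector bundles on a chart. On these, $\rho_{Y/X}$ takes the underlying topological bundle. So the map on stalks is the restriction $R^\alpha(G_y)\to R^{\wa}(M_y)$.

The extension $H$ of $G_y$ is reductive, and its maximal compact subgroup is the corresponding extension of $M_y$ by $U(1)$. The two groups have the same representations of weight one. Hence $\rho_{Y/X}$ is an equivalence on stalks, and so an equivalence, since $X^{an}$ is finite dimensional. The sheaf is constructible by Proposition \ref{chart}. The last statement follows from \eqref{factor} and Theorem \ref{push}.
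\end{proof}

\subsection{Arbitrary actions}
Choose an embedding $G\subset GL_n$ with $M\subset U(n)$. Let $\bT\subset\mathbb B\subset GL_n$ be the diagonal torus and the Borel subgroup, and put $Q=GL_n/\bT$. Passing through the flag variety to a torus is a classical device of equivariant $K$-theory; Theorem \ref{affine} makes it available on singular stacks.

\begin{lem}\label{torus}
Let $E$ be an $\A^1$-invariant localizing invariant, and let $Z$ be a $G$-scheme over $Y$ with $\Dqc([Z/G],\alpha)$ compactly generated. Then
\[
\pi_*E(T_Z)\otimes_{R(GL_n)}R(\bT)\xrightarrow{\ \cong\ }\pi_*E(T_{Z\times Q}).
\]
The same formula holds for $\cK$.
\end{lem}
\begin{proof}
The monomials $t_1^{a_1}\cdots t_n^{a_n}$ with $0\le a_i\le n-i$ form a basis of $R(\bT)$ over $R(GL_n)$. So the formula with $GL_n/\mathbb B$ in place of $Q$ is the iterated projective bundle formula. To pass to $Q$, apply Corollary \ref{levi} to $\bT\subset\mathbb B$. For $\cK$, use (T4) and the fact that $Q\to GL_n/\mathbb B$ is a $U(n)$-equivariant homotopy equivalence.
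\end{proof}

\begin{thm}\label{mainb}
Let $G$ be any linear algebraic group. If $\Dqc([Y/G],\alpha)$ is compactly generated, then $\Kt(\Perf([Y/G],\alpha))\simeq KU_M^{\wa}(Y^{an})$ as $KU$-modules.
\end{thm}
\begin{proof}
Choose a Levi subgroup containing $M$. By Corollary \ref{levi} we may replace $G$ by it, so we assume $G$ reductive. Let $F$ be either of the presheaves $Z\mapsto\Kt(T_Z)$ and $Z\mapsto\cK(Z^{an})$. We find a cover of $Y$ by an affine $G$-scheme along which both descend.

\emph{Step 1: the cover.} We have $[(Y\times Q)/G]=[Y'/\bT]$, where $Y'=(Y\times GL_n)/G$ is a separated algebraic space. Every such space with a torus action has an equivariant Nisnevich cover by an affine scheme \cite[Theorem 2.14]{KhR}, \cite[Proposition A.1.9]{BKRS}. Let $U'\to Y'$ be one. It corresponds to a $G$-equivariant Nisnevich cover $U\to Y\times Q$. The space $U$ is the quotient of a $G$-torsor over $U'$ by a free action of $\bT$, so it is affine. As $Y$ is separated, all terms of the \v Cech nerve $U_\bullet$ of $U\to Y$ are affine.

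\emph{Step 2: descent along $Q$.} Let $Z$ be affine over $Y$. By Lemma \ref{torus}, $\pi_*F(Z\times Q^{\bullet+1})$ is the Amitsur complex of $\pi_*F(Z)$ for the faithfully flat map $R(GL_n)\to R(\bT)$. The spectral sequence of the totalization collapses, and $F(Z)\simeq\Tot F(Z\times Q^{\bullet+1})$.

\emph{Step 3: Nisnevich descent over $Y\times Q$.} For a $G$-scheme $Z$ over $Y\times Q$, the stabilizers of the gerbe over $[Z/G]$ have toral identity component. By \S\ref{tw}, its derived category is compactly generated, also with supports. Localization and \'etale excision then give Nisnevich descent for localizing invariants \cite[\S4]{HK}, compatibly with weights. This applies to $\Kt$.

For $\cK$, note that every point lifts along an equivariant Nisnevich cover to a point with the same stabilizer. The cover is a local homeomorphism and is injective on the compact $M$-orbit of the lift. It thus has an $M$-equivariant section near each orbit, and (T1) gives descent.

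\emph{Step 4: conclusion.} For $Z$ affine over $Y$, let $D(Z)$ be the fibre of $F(Z)\to\Tot F(Z\times_YU_\bullet)$. It vanishes if $Z\to Y$ factors through $U$. Since limits commute, $D$ inherits the descent properties of Steps 2 and 3. For $m\ge1$, the pullback of $U$ is a Nisnevich cover of $Y\times Q^m$ whose \v Cech nerve maps to $U$. So $D(Y\times Q^m)=0$, and then $D(Y)=0$ by Step 2. Theorem \ref{maina} and the naturality of $\rho$ now give
\[
\Kt(T_Y)\simeq\Tot\Kt(T_{U_\bullet})\xrightarrow[\ \simeq\ ]{\rho}\Tot\cK(U_\bullet^{an})\simeq\cK(Y^{an}).\qedhere
\]
\end{proof}

\begin{rem}
By construction, this equivalence sends the class of a twisted vector bundle to the class of its underlying topological bundle.
\end{rem}

\section{Applications}

\subsection{The lattice property}
A category $T$ has the \emph{lattice property} if Blanc's Chern character $\Kt(T)\otimes\C\to HP(T)$ is an equivalence. Khan \cite[\S2]{Kh} proves this for perfect complexes on every stack of finite type with separated diagonal whose stabilizers have toral identity component. As he records, Halpern-Leistner and Pomerleano conjectured it for quotients by arbitrary groups.

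\begin{thm}\label{lattice}
If $\Dqc([Y/G],\alpha)$ is compactly generated, then $\Perf([Y/G],\alpha)$ has the lattice property. In particular $\Perf([Y/G])$ has it for every linear algebraic group $G$ and every $G$-quasi-projective $Y$.
\end{thm}
\begin{proof}
In characteristic zero $HP$ is an $\A^1$-invariant localizing invariant. Hence so is the fibre $\Phi$ of the Chern character. By Lemma \ref{torus}, $\pi_*\Phi(T_Y)$ is a summand of $\pi_*\Phi(T_{Y\times Q})$. This is in turn a summand of $\pi_*\Phi(\Perf(\cG'))$, where $\cG'$ is the gerbe over $[(Y\times Q)/G]$. Khan's theorem applies to $\cG'$, so this group is zero.
\end{proof}

For $\alpha=0$, the trace methods of Levy and Sosnilo \cite{LS} suggest another route to this statement, and we claim no priority in that case.

\subsection{Smooth and proper families}
Derived Azumaya algebras define the invertible objects of $\Catperf(X)$, and the smooth and proper categories are the dualizable ones. Perry \cite[\S5]{Pe} shows that $\Kt_X(T)$ is a local system when $T$ is a semiorthogonal component of a smooth proper family of schemes. We can drop smoothness of the ambient family and allow noncommutative coefficients. The case of an arbitrary smooth and proper $T$ is not settled here.

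\begin{thm}\label{ehr}
Let $f:Y\to X$ be proper, let $A$ be a coherent $\cO_Y$-algebra, and let $T$ be a $\Perf(X)$-linear semiorthogonal component of $\Perf(Y,A)$. If $T$ is smooth and proper over $X$, then $\Kt_X(T)$ is a local system of perfect $KU$-modules with stalks $\Kt(T_x)$.
\end{thm}
\begin{proof}
Let $(Y',f',A')$ be a second such triple. Write $S=\Perf(Y,A)$ and $S'=\Perf(Y',A')$, and let $F=\Kt_Y(S)$ and $F'=\Kt_{Y'}(S')$. Then $S\otimes_{\Perf(X)}S'$ is the category of perfect modules over a connective algebra on $Y\times Y'$ with coherent $\pi_0$. At a point $(y,y')$, the fibre of this $\pi_0$ is $A_y\otimes_\C A'_{y'}$ if $f(y)=f'(y')$, and zero otherwise. Now $K_0$ takes tensor products of finite dimensional $\C$-algebras to tensor products. By Theorem \ref{bc}, the relative topological $K$-theory of this category is therefore $F\boxtimes_{KU}F'$, restricted to $Y\times_XY'$ and extended by zero. Push forward to $X$, using Theorem \ref{push} and the K\"unneth formula for proper maps. We find that the product map
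\[
\Kt_X(S)\otimes_{KU}\Kt_X(S')\longrightarrow\Kt_X(S\otimes_{\Perf(X)}S')
\]
is an equivalence. The same then holds for retracts of $S$ and $S'$.

Taking $Y'=\{x\}$ and $A'=\C$ identifies the stalk of $\Kt_X(T)$ with $\Kt(T_x)$. Taking $(Y',A')=(Y,A^{op})$ shows that the product map for $T$ and its dual $T^{op}$ is an equivalence. The evaluation and coevaluation of $T$ then make $\Kt_X(T)$ a dualizable sheaf of $KU$-modules.

Its stalk $P$ at $x$ is therefore perfect, and the identity of $P$ extends to a map from the constant sheaf $P$ near $x$. The cofibre $C$ is dualizable with $C_x=0$. So the identity of $C$, viewed as a section of $C\otimes C^\vee$, vanishes near $x$. Hence $\Kt_X(T)$ is constant near $x$.
\end{proof}

\end{document}
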